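\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
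\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}}

\begin{document}

\title[A.s. GWP for BBM with stationary data]
{Almost sure global well-posedness for the BBM equation
with rough stationary data on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Benjamin--Bona--Mahony equation (BBM) on $\R$ with a stationary
Gaussian distribution as initial data. If the covariance is square integrable
near the origin, then BBM is almost surely globally well-posed and solutions
grow at most polynomially in time. If it is not, but is square integrable on
some other interval, then the solutions with mollified data diverge
instantaneously. This extends Forlano's theorems for periodic data with a
power-law spectrum to infinite volume and to the exact threshold. The main
ingredient is a deterministic global theory for non-decaying data of
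regularity $-s$ with a prescribed square of regularity $-2s$, for $s<\frac13$.
This range is optimal up to the endpoint. The proof uses an $I$-method whose
frequency cutoff depends on the position and on the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem for the
Benjamin--Bona--Mahony equation (BBM) on the real line:
\begin{equation}\label{BBM}
\begin{cases}
\dt u-\partial_{xxt}u+\dx u+\frac12\dx(u^2)=0,\\
u|_{t=0}=u_0,
\end{cases}
\qquad (x,t)\in\R\times\R,
\end{equation}
with $u$ real-valued. Our data are random, and they may have infinite $L^2$
norm for two separate reasons: they need not be functions, and they do not
decay. The problem on $\T=\R/2\pi\Z$ is included as the case of periodic data.

Equation \eqref{BBM} was put forward in \cite{BBM} as a model for long water
waves. Bona and Tzvetkov \cite{BT} proved that it is globally well-posed in
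$L^2(\R)$, and Roum\'egoux \cite{Rou} treated $L^2(\T)$. It is ill-posed in
Sobolev spaces of negative order \cite{Pan,BD,F1}. Forlano \cite{F1} went
below $L^2(\T)$ by taking the Gaussian data
\begin{equation}\label{power}
u_0(x)=\sum_{n\in\Z}\frac{g_n}{\jb n^{\al}}e^{inx},
\qquad \jb n=(1+n^2)^{\frac12},
\end{equation}
where the $g_n$ are standard complex Gaussians, independent apart from the
constraint $g_{-n}=\overline{g_n}$. He obtained almost sure local
well-posedness for $\al>\frac14$ and global well-posedness for $\al=\frac12$.
Recently \cite{F2}, he extended the global result to all $\al>\frac14$, with
polynomial bounds in time. To our knowledge this is the strongest global
result available for \eqref{BBM} with rough random data. For $\al\le\frac14$
the variance of the second Picard iterate is infinite \cite{F1}. In that
range, Li, Li, Oh and Tzvetkov \cite{LLOT} found a non-trivial limit in law
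after multiplying the truncated data by a vanishing constant; see also
\cite{OT}.

All of these probabilistic results are in finite volume. Stationary random
data on $\R$ have been studied for other dispersive equations, typically with
the help of an invariant measure \cite{CdS,KMV}. No such measure is used here.

We first rewrite the equation. Let
\[
\G=(1-\dx^2)^{-1},\qquad \D=-\dx\G .
\]
Thus $\G$ is convolution with $\frac12e^{-|x|}$, the operator $\D$ annihilates
constants, and $\dx\D=1-\G$. As in \cite{F2}, we absorb the linear term by a
shift and expand around the data. The function $U=\frac12(1+u)$ satisfies
$\dt U=\D(U^2)$. Hence, if $Q$ differs from $u_0^2$ by a constant and
\begin{equation}\label{zF}
u=u_0+2v,\qquad z=\tfrac12(1+u_0),\qquad F=\tfrac12u_0+\tfrac14Q,
\end{equation}
then \eqref{BBM} becomes
\begin{equation}\label{veq}
v(t)=\int_0^t\D\big(v^2+2zv+F\big)(t')\,dt'.
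\end{equation}
When $u_0$ is a distribution, $Q$ has to be constructed separately. We then
call $u$ a solution of \eqref{BBM} if $v$ solves \eqref{veq}.

Fix $\chi\in C_c^\infty((-1,1);[0,1])$ whose translates
$\chi_j=\chi(\cdot-j)$, $j\in\Z$, sum to one. For $r\in\R$ and $\kappa\ge0$,
define the space $H^r_\kappa$ by
\[
\|f\|_{H^r_\kappa}=\sup_{j\in\Z}\,\jb j^{-\kappa}|f|_{r,j},
\qquad |f|_{r,j}=\|\chi_jf\|_{H^r(\R)}.
\]
The space $H^r_0$ is the uniformly local Sobolev space. On $2\pi$-periodic
distributions its norm is equivalent to that of $H^r(\T)$.

\subsection{Almost sure global well-posedness}

Let $u_0$ be a real, centred, stationary Gaussian random distribution on $\R$.
Its law is determined by its covariance $\Gamma$, or equivalently by its
spectral measure $\mu$, an even, positive, tempered measure. In the sense of
distributions,
\[
\E[u_0(x)u_0(y)]=\Gamma(x-y),\qquad \Gamma(x)=\int_\R e^{ix\xi}\,d\mu(\xi).
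\]
Given a real $\rho\in C_c^\infty(\R)$ with $\int\rho=1$, put
$\rho_k=k\rho(k\,\cdot)$ for $k\in\mathbb N$, and
\[
u_{0,k}=\rho_k*u_0,\qquad Q_k=u_{0,k}^2-\E[u_{0,k}^2].
\]
Whatever $\mu$ is, \eqref{BBM} almost surely has a unique global solution
$u_k\in u_{0,k}+C(\R;H^{1/3}_{1/2})$ with data $u_{0,k}$, and $u_k$ is smooth.
We prove this in Subsection~\ref{SS:random}. Our main result is the following.

\begin{theorem}\label{T:main}
Suppose that $\Gamma$ is square integrable on a neighbourhood of the origin.
Then the following statements hold almost surely.
\begin{itemize}
\item[(i)] $Q_k$ converges in $H^{-r}_\kappa$, for all $r>\frac12$ and
$\kappa>0$, to a limit $Q$ which does not depend on $\rho$.
\item[(ii)] Equation \eqref{BBM} has a unique global solution
$u\in u_0+C(\R;H^{1/3}_{1/2})$. For all $T>0$ and $r>\frac14$, we have
$u_k\to u$ in $C([-T,T];H^{-r}_{1/2})$.
\item[(iii)] For all $r<\frac12$ and $\kappa>0$,
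\[
\|u(t)-u_0\|_{H^r_\kappa}\le C_{r,\kappa}(\omega)\jb t^{A_1},\qquad t\in\R.
\]
Here $A_1$ is an absolute constant and $C_{r,\kappa}$ has finite moments of
all orders.
\end{itemize}
\end{theorem}

By Lemma~\ref{L:wiener}, the hypothesis is equivalent to
\begin{equation}\label{amalgam}
[\mu]:=\Big(\sum_{n\in\Z}\mu\big([n,n+1)\big)^2\Big)^{\frac12}<\infty .
\end{equation}
Nothing else is assumed about $\mu$. The theorem applies to
$\jb{\dx}^{-\al}$ of white noise on $\R$ when $\al>\frac14$, and to
quasi-periodic or almost periodic Gaussian series satisfying \eqref{amalgam}.
On the torus it applies to $\sum a_ng_ne^{inx}$ for every even real sequence
$(a_n)\in\ell^4$; the solution is then periodic, by uniqueness. This covers
\eqref{power} for $\al>\frac14$, which is the range of \cite{F2}. It also
covers data of the limiting regularity, such as
\begin{equation}\label{logex}
a_n=\jb n^{-\frac14}\big(\log(1+\jb n)\big)^{-b},\qquad b>\tfrac14 .
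\end{equation}
For $b\le\frac12$ these data almost surely lie outside $H^{-1/4}(\T)$.

\begin{remark}
On the torus, Gaussianity can be dropped. In Appendix~\ref{APP} we allow
arbitrary independent centred coefficients with square summable variances.
The sub-Gaussian tails and the rotational symmetry assumed in
\cite[Appendix A]{F1} are not needed.
\end{remark}

\subsection{Instantaneous divergence}

Theorem~\ref{T:main} has a converse under a mild side condition.

\begin{theorem}\label{T:sharp}
Suppose that $\Gamma$ is square integrable on some non-empty open interval,
but on no neighbourhood of the origin. Then there are
$\psi\in C_c^\infty(\R)$ and deterministic times $t_k\to0$ such that
\[
|\jb{u_k(t_k),\psi}|\longrightarrow\infty\qquad\text{in probability}.
\]
\end{theorem}

In particular, no subsequence of $\jb{u_k,\psi}$ converges in law in
$C([-T,T])$, however small $T$ is. The covariances of \eqref{power}, of its
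analogue on $\R$, and of \eqref{logex} are smooth away from a discrete set,
for all values of the parameters. Thus the conditions $\al>\frac14$ and
$b>\frac14$ are necessary and sufficient for the convergence in
Theorem~\ref{T:main}. Theorem~\ref{T:sharp} concerns the solutions themselves
rather than a Picard iterate, and the data are not damped. Its proof rescales
them to the size considered in \cite{LLOT}.

\begin{remark}
Some side condition is necessary, because \eqref{veq} does not see constants
added to $Q$. For $u_0=2\operatorname{Re}\sum_{n\ge1}g_ne^{i4^nx}$ we have
$[\mu]=\infty$. However, $u_0^2$ contains only $O(n)$ non-constant terms whose
larger index is $n$, and they all have frequency $\sim4^n$. So $u_{0,k}$, and
$u_{0,k}^2$ minus its spatial mean, converge almost surely in $H^{-r}(\T)$ for
every $r>0$. Theorem~\ref{T:det} below then shows that $u_k$ converges.
\end{remark}

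\subsection{Deterministic global well-posedness for enhanced data}

Probability enters Theorem~\ref{T:main} only through the construction of the
pair $(z,F)$. The rest is the next theorem, in which no relation between $z$
and $F$ is assumed.

\begin{theorem}\label{T:det}
Let $\frac14<s<\frac13$. There is $A=A(s)\ge1$ such that the following holds
for $0\le\kappa<\frac1{2A}$. For every real pair
$(z,F)\in H^{-s}_\kappa\times H^{-2s}_\kappa$, equation \eqref{veq} has a
unique solution $v\in C(\R;H^{1/3}_{1/2})$. It satisfies
\begin{equation}\label{poly}
\|v(t)\|_{H^{1/3}_{A\kappa}}\le C_s\big(K\jb t\big)^A,
\qquad K=1+\|z\|_{H^{-s}_\kappa}+\|F\|_{H^{-2s}_\kappa}^{1/2}.
\end{equation}
For each $T>0$, the map $(z,F)\mapsto v\in C([-T,T];H^{1/3}_{1/2})$ is
continuous.
\end{theorem}

The restriction $s>\frac14$ is only a normalisation, since the spaces increase
with $s$. For $s>\frac13$, both \eqref{poly} and the continuity fail, even for
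smooth periodic $z$ with $F-z^2$ constant (Proposition~\ref{P:infl}). We do
not settle the endpoint $s=\frac13$, and we have not optimised $A$.

Let us describe the proof. The arguments of \cite{F1,F2} use the $I$-method of
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}: the solution is
smoothed above a frequency $N$, and one shows that its $H^1$ energy changes
slowly. In \cite{F2} this is combined with the splitting of \cite{BT}. On the
line the energy is infinite, and one cannot rule out that the energy of a long
interval gathers at a single place. The error terms at that place are then too
large for the $N$ one started with.

We therefore give each unit interval $[j,j+1]$ its own frequency $N_j$, read
off from the solution. Above $N_j$, local energy estimates for single
Littlewood--Paley pieces gain a power of $N_j$. Truncating $U$ at frequency
$N_j$ near $x=j$ then produces an approximate solution $w$. Its weighted
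energy is bounded by a weighted sum of $N_j^{2(1+\be-\dl)}$, for certain
$\be,\dl>0$. On the other hand, the minimality of the scales shows that this
energy controls the weighted sum of $N_j^{2(1+\be)}$, up to lower order terms.
Comparing the two bounds controls all the $N_j$.

Several further ingredients are borrowed. The commutator \eqref{tau} is that
of Constantin, E and Titi \cite{CET}. The slowly varying majorant \eqref{Nj}
is a spatial analogue of Tao's frequency envelopes \cite{Tao}. Choosing the
width of the weight according to the size of the solution is a device used by
Zelik \cite{Zel} for the Navier--Stokes equations; see also \cite{Gal}. The
passage from bounded to slowly growing data is in the spirit of Lanford,
Lebowitz and Lieb \cite{LLL}.

Section~\ref{S:tools} contains preliminary estimates and the construction of
$Q$. The a priori bound is proved in Section~\ref{S:apriori}.
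Theorems~\ref{T:det} and~\ref{T:main} are deduced in Section~\ref{S:global},
and the negative results are in Section~\ref{S:sharp}.

\section{Deterministic and probabilistic tools}\label{S:tools}

Unless we say otherwise, $\frac14<s<\frac13$ and
$\g=1-2s\in(\frac13,\frac12)$. We write $I_j=[j,j+1]$ and
$\ft f(\xi)=\int f(x)e^{-ix\xi}dx$.

\subsection{Deterministic tools}

\begin{lemma}
For $j\in\Z$ and $r\in\R$,
\begin{equation}\label{loc}
|fg|_{-2s,j}\les|g|_{\frac13,j}\sum_{|i-j|\le1}|f|_{-s,i},
\qquad
|\D f|_{r+1,j}\les\sum_ie^{-|i-j|}|f|_{r,i}.
\end{equation}
Consequently, for $\kappa,\kappa'\ge0$,
\begin{equation}\label{bil}
\|\D(fg)\|_{H^\g_{\kappa+\kappa'}}\les
\|f\|_{H^{-s}_\kappa}\|g\|_{H^{1/3}_{\kappa'}},
\qquad
\|\D F\|_{H^\g_\kappa}\les\|F\|_{H^{-2s}_\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Since $2s>\frac12$, we have $\|gh\|_{H^s}\les\|g\|_{H^s}\|h\|_{H^{2s}}$. By
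duality, $\|fg\|_{H^{-2s}}\les\|f\|_{H^{-s}}\|g\|_{H^{s}}$, which gives the
first bound. For the second, write $f=\sum\chi_if$. The operator $\D$ maps
$H^r$ to $H^{r+1}$, and its kernel $\frac12\operatorname{sgn}(x)e^{-|x|}$ is
smooth away from $0$, with all derivatives $O(e^{-|x|})$.
\end{proof}

The letters $L,L',M$ denote dyadic numbers $1,2,4,\dots$. Fix a smooth even
real function supported in $(-2,2)$ and equal to $1$ near $[-1,1]$. Let $S_M$
be the Fourier multiplier given by its dilate by $M$. Put $P_1=S_1$ and
$P_M=S_M-S_{M/2}$ for $M\ge2$.

Let $h$ range over a bounded subset of the Schwartz class, let
$h_M=Mh(M\,\cdot)$, and let $\eta(x)=\jb{x-j}^{-\ell}$. Young's inequality and
$\eta(x)\les\jb y^\ell\eta(x-y)$ give
\begin{equation}\label{young}
\|\eta\,(h_M*f)\|_{L^q}\les_\ell M^{\frac1p-\frac1q}\|\eta f\|_{L^p},
\qquad 1\le p\le q\le\infty .
\end{equation}
So Bernstein's inequalities hold with the weight $\eta$. In these weighted
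norms, $\dx$, $\D$ and $\G$ act on $P_Mf$ with bounds $O(M)$, $O(M^{-1})$ and
$O(M^{-2})$. Also, $\|\eta P_Mf\|_{L^2}\les M^{-1}\|\eta\,\dx P_Mf\|_{L^2}$
for $M\ge2$.

\begin{lemma}
For $r\in\R$,
\begin{equation}\label{LP}
\sup_j\|P_Mf\|_{L^2(I_j)}\les M^{-r}\|f\|_{H^r_0},
\qquad
\|f\|_{H^{1/3}_0}\les\sum_MM^{\frac13}\sup_j\|P_Mf\|_{L^2(I_j)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f=\sum\chi_if$. For $|i-j|\le3$, use the bound for
$P_M:H^r(\R)\to L^2(\R)$. For $|i-j|>3$, the decay of the kernel and its
derivatives gives $|P_M(\chi_if)|\les M^{-|r|}|i-j|^{-2}|f|_{r,i}$ on $I_j$.
The second inequality follows by interpolating between the $L^2$ and $H^1$
norms of $\chi_jP_Mf$.
\end{proof}

\subsection{Probabilistic tools}

We refer to \cite{Jan} for the following facts. The map
$\ft f(-\,\cdot)\mapsto\jb{u_0,f}$ extends to an isometry
$\mathcal I_1:L^2(\mu)\to L^2(\Omega)$. The formula
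\[
\mathcal I_2(h_1\otimes h_2)=\mathcal I_1(h_1)\mathcal I_1(h_2)
-\E[\mathcal I_1(h_1)\mathcal I_1(h_2)]
\]
extends to $L^2(\mu\otimes\mu)$, and
$\E|\mathcal I_2(h)|^2=2\|h\|^2_{L^2(\mu\otimes\mu)}$ for symmetric $h$. If
$X$ belongs to a Wiener chaos of order at most two, possibly with values in a
Hilbert space, then
\begin{equation}\label{hyper}
\|X\|_{L^q(\Omega)}\les_q\|X\|_{L^2(\Omega)},\qquad 2\le q<\infty .
\end{equation}
For a real scalar $X\ne0$ of this kind, we also have the Carbery--Wright
inequality
\begin{equation}\label{CW}
\prob\big(|X|\le\ep\|X\|_{L^2(\Omega)}\big)\le C\ep^{\frac12},\qquad\ep>0,
\end{equation}
with an absolute constant $C$. It is proved in \cite{CW} for polynomials in
finitely many Gaussians, and it passes to $L^2(\Omega)$ limits.

\subsection{Properties of the stochastic objects}

The field $u_{0,k}$ has spectral measure $\mu_k=|\ft\rho(\xi/k)|^2\mu$, all of
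whose moments are finite, and covariance
$\Gamma_k=\Gamma*\rho_k*\rho_k(-\,\cdot)$. For real test functions
$\theta_1,\theta_2$,
\begin{equation}\label{wick}
\E\big[\jb{Q_k,\theta_1}\jb{Q_k,\theta_2}\big]
=2\iint\theta_1(x)\theta_2(y)\Gamma_k(x-y)^2\,dx\,dy .
\end{equation}
The next statement is a form of a classical lemma of Wiener.

\begin{lemma}\label{L:wiener}
Let $0<a\le1$, and let $\theta\in C_c^\infty((-a,a))$ be even and
non-negative, with $\int\theta=1$. Then
\begin{equation}\label{var}
\E\jb{Q_k,\theta}^2\sim_\theta[\mu_k]^2 .
\end{equation}
Moreover, $\Gamma$ is square integrable near $0$ if and only if
$[\mu]<\infty$.
\end{lemma}

\begin{proof}
As $\mu_k$ is even, the left side of \eqref{var} equals
$2\iint|\ft\theta(\xi_1-\xi_2)|^2d\mu_k\,d\mu_k$. The lower bound holds
because $\ft\theta\ge\cos1$ on $[-1,1]$. The upper bound follows from the
decay of $\ft\theta$ and Cauchy--Schwarz.

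If $\Gamma\in L^2(-3a,3a)$, then \eqref{wick} and \eqref{var} show that
$[\mu_k]$ is bounded, and $[\mu]<\infty$ by Fatou's lemma. If $[\mu]<\infty$,
then $[\mu_k]$ is bounded. The same formulas then bound $\Gamma_k$ in $L^2$
near $0$, and $\Gamma_k\to\Gamma$ as distributions.
\end{proof}

\begin{proposition}\label{P:stoch}
Let $s>\frac14$, $\kappa>0$ and $2\le q<\infty$. For any $\mu$,
\begin{equation}\label{sizes}
\|u_{0,k}\|^2_{L^q(\Omega;H^{-s}_\kappa)}
+\|Q_k\|_{L^q(\Omega;H^{-2s}_\kappa)}\les[\mu_k].
\end{equation}
If $[\mu]<\infty$, then $(u_{0,k},Q_k)$ converges almost surely in
$H^{-s}_\kappa\times H^{-2s}_\kappa$. The limit $(u_0,Q)$ does not depend on
$\rho$, and its norm has finite moments of all orders.
\end{proposition}

\begin{proof}
For a bounded, symmetric, rapidly decreasing function $m(\xi_1,\xi_2)$, define
the stationary field $Q[m](x)=\mathcal I_2(m\,e^{ix(\xi_1+\xi_2)})$. By
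Plancherel's theorem,
\[
\E\,|Q[m]|_{-2s,j}^2\sim\int\jb\zeta^{-4s}\iint
|\ft\chi(\zeta-\xi_1-\xi_2)|^2|m|^2\,d\mu\,d\mu\,d\zeta .
\]
We may assume $\kappa q>1$. Integrate in $\zeta$, apply \eqref{hyper}, and
bound the supremum over $j$ by an $\ell^q$ sum. This gives
\begin{equation}\label{Qm}
\|Q[m]\|^2_{L^q(\Omega;H^{-2s}_\kappa)}\les
\iint\jb{\xi_1+\xi_2}^{-4s}|m|^2\,d\mu\,d\mu .
\end{equation}
In the same way, any centred stationary Gaussian distribution $Y$ with
spectral measure $\mu_Y$ satisfies
\begin{equation}\label{Lm}
\|Y\|^2_{L^q(\Omega;H^{r}_\kappa)}\les\int\jb\xi^{2r}d\mu_Y,\qquad r\in\R .
\end{equation}
For $\sigma>\frac12$, Cauchy--Schwarz yields
\begin{equation}\label{mus}
\int\jb\xi^{-\sigma}d\mu\les[\mu],\qquad
\iint\jb{\xi_1+\xi_2}^{-2\sigma}d\mu\,d\mu\les[\mu]^2 .
\end{equation}
We have $Q_k=Q[m_k]$ with $m_k=\ft\rho(\xi_1/k)\ft\rho(\xi_2/k)$. So
\eqref{sizes} follows from \eqref{mus} for $\mu_k$.

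Now let $[\mu]<\infty$, and fix $0<\nu<\min(1,s-\frac14)$. Since
$|1-\ft\rho(\xi/k)|\les(|\xi|/k)^\nu$, the norm of $u_0-u_{0,k}$ in
$L^q(\Omega;H^{-s}_\kappa)$ is $O(k^{-\nu})$ for every $q$. By the
Borel--Cantelli lemma, $u_{0,k}\to u_0$ almost surely.

For $Q_k$ there is no such rate, and we compare it with a martingale. Let
$n_*=\lceil\max(|\xi_1|,|\xi_2|)\rceil$ and
$Q^{(n)}=Q[\mathbf 1_{n_*\le n}]$. This is the centred square of the part of
$u_0$ with spectrum in $[-n,n]$. These parts have independent increments, so
$Q^{(n)}$ is a martingale. By \eqref{Qm}, \eqref{mus} and dominated
convergence, it is Cauchy in $L^q(\Omega;H^{-2s}_\kappa)$. Doob's inequality,
applied to the submartingales
$(\|Q^{(n)}-Q^{(n_0)}\|_{H^{-2s}_\kappa})_{n\ge n_0}$, shows that it also
converges almost surely. Call the limit $Q$.

Put $\tilde m_k=|\ft\rho(n_*/k)|^2$. Then
\[
Q[\tilde m_k]=\sum_{n\ge0}c_{k,n}Q^{(n)},\qquad
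c_{k,n}=\big|\ft\rho\big(\tfrac nk\big)\big|^2
-\big|\ft\rho\big(\tfrac{n+1}k\big)\big|^2 .
\]
Here $\sum_nc_{k,n}=1$, $\sum_n|c_{k,n}|\les1$, and $c_{k,n}\to0$ as
$k\to\infty$ for each $n$. Hence $Q[\tilde m_k]\to Q$ almost surely. Finally,
$\ft\rho$ is Lipschitz, $\ft\rho(-\xi)=\overline{\ft\rho(\xi)}$, and
$|n_*-|\xi_1||\le1+|\xi_1+\xi_2|$. Therefore
$|m_k-\tilde m_k|\les(\jb{\xi_1+\xi_2}/k)^\nu$. By \eqref{Qm}, \eqref{mus} and
Borel--Cantelli, $Q_k-Q[\tilde m_k]\to0$ almost surely.
\end{proof}

\section{An a priori bound for uniformly local data}\label{S:apriori}

In this section we assume that
\begin{equation}\label{K}
\|z\|_{H^{-s}_0}\le K,\qquad\|F\|_{H^{-2s}_0}\le K^2,\qquad K\ge1 .
\end{equation}
By \eqref{bil}, equation \eqref{veq} is an ordinary differential equation in
$H^{1/3}_0$ with a quadratic vector field. It has a unique maximal solution,
which is $C^1$ in time with values in $H^\g_0$ and continues as long as its
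$H^{1/3}_0$ norm is bounded. Moreover,
\begin{equation}\label{short}
\|v(t)\|_{H^{1/3}_0}\les K^2|t|\qquad\text{for }|t|\le cK^{-1}.
\end{equation}

\begin{proposition}\label{P:apriori}
There are $C$ and $A_0\ge1$, depending only on $s$, such that every solution
$v\in C([0,1];H^{1/3}_0)$ of \eqref{veq} with data as in \eqref{K} satisfies
\[
\sup_{0\le t\le1}\|v(t)\|_{H^{1/3}_0}\le CK^{A_0}.
\]
\end{proposition}

Fix such a solution. All implicit constants below depend only on $s$ and the
fixed cutoff functions. Set
\[
U=z+v,\qquad W=v^2+2zv+F,\qquad\Pi=\G W,
\]
so that
\begin{equation}\label{Ueq}
\dt U=-\dx\Pi,\qquad\dt\dx U=W-\Pi .
\end{equation}
The distribution $W$ plays the role of $U^2$. The error made by truncating in
frequency is
\begin{equation}\label{tau}
\tau_M=S_MW-(S_MU)^2 .
\end{equation}

\subsection{The local frequency scale}

Define $\dl\in(0,\frac1{48})$ and $\be$ by
\[
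s=\tfrac13-4\dl,\qquad\be=\tfrac12-4\dl .
\]
For real $N\ge1$, let
\[
b(M,N)=N^\be\times
\begin{cases}
N/M,&M\le N,\\
1,&N\le M\le N^{3/2},\\
(N^{3/2}/M)^\g,&M\ge N^{3/2}.
\end{cases}
\]
As functions of $M$, $b(M,N)$ is non-increasing and $Mb(M,N)$ is
non-decreasing. As a function of $N$, $b(M,N)$ is continuous and piecewise a
power, with exponents in $(0,1+\be]$. Hence, for $\ld\ge1$,
\begin{equation}\label{bscale}
b(M,N)\le b(M,\ld N)\le\ld^{1+\be}b(M,N).
\end{equation}
We also have
\begin{equation}\label{bbounds}
\max\big(N^{1+\be}M^{-1},\,N^\be M^{-\g}\big)\le b(M,N)\le N^{1+\be}M^{-\g}.
\end{equation}

Let $\underline N=C_0K^{1/\dl}$, where $C_0=C_0(s)\ge64$ will be chosen at the
end. No implicit constant depends on $C_0$ until then. For $j\in\Z$, let $n_j$
be the least real number $n\ge\underline N$ such that
\begin{equation}\label{H}
\|P_Mv\|_{L^2([0,1]\times I_j)}\le b(M,n)\qquad\text{for all dyadic }M .
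\end{equation}
Since $v\in C([0,1];H^\g_0)$, \eqref{LP} and \eqref{bbounds} show that $n_j$
exists and that $\sup_jn_j<\infty$. We use this finiteness only qualitatively.
Put
\begin{equation}\label{Nj}
N_j=\sup_{i\in\Z}\frac{n_i}{(1+|i-j|)^2}.
\end{equation}
The sequence $N_j$ is bounded, and
\begin{equation}\label{temp}
N_j\ge n_j\ge\underline N,\qquad N_i\le(1+|i-j|)^2N_j .
\end{equation}

\subsection{Estimates near a point}

Fix $j\in\Z$, and abbreviate
\[
N=N_j,\qquad N_*=N^{\frac32},\qquad B=N^\be,\qquad b_M=b(M,N).
\]
We write $f=O_{q,p}(X)$ if
\[
\|\jb{x-j}^{-\ell}f\|_{L^q([0,1];L^p(\R))}\le CX
\]
for some $C$ and $\ell$ depending only on $s$. Such bounds can be multiplied
using H\"older's inequality, and \eqref{young} applies to them. Since $C$ and
$\ell$ do not depend on the frequencies, the bounds can also be summed over
frequencies.

By \eqref{H}, \eqref{bscale} and \eqref{temp},
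\begin{equation}\label{vM}
P_Mv=O_{2,2}(b_M).
\end{equation}
Since $K\le N^\dl$ and $N_*^s=N^{-2\dl}B$, \eqref{LP} gives
\begin{equation}\label{zM}
P_Mz=O_{\infty,2}\big(N^{-\dl}B(M/N_*)^s\big),\qquad
P_MF=O_{\infty,2}\big(B^2(M/N_*)^{2s}\big).
\end{equation}
In particular, $P_Mz=O_{\infty,2}(N^{-\dl}b_M)$ for $M\les N_*$. The next
lemma improves \eqref{vM} at frequencies $M\ges N$, both in size and in time
integrability.

\begin{lemma}\label{L:local}
For every dyadic $M$,
\begin{equation}\label{gain}
P_Mv=O_{\infty,2}\Big(\big[N^{-\dl}+N^{-3\dl}(N/M)^{\frac32}\big]b_M\Big).
\end{equation}
For $N/4\le M\le8N$,
\begin{equation}\label{errs}
\tau_M,\quad(1-S_M)\Pi,\quad\dx(1-S_M)\Pi\ =\ O_{2,2}(N^{1+\be-\dl}).
\end{equation}
\end{lemma}

\begin{proof}
We expand $v^2$ and $zv$ into products of Littlewood--Paley pieces. The two
frequencies are denoted by $L\le L'$.

\step{Step 1: frequencies above $N_*$.}
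Let $M\ge N/4$ and $\vartheta=1+M/N_*$. We claim that
\begin{equation}\label{WM}
P_MW=O_{1,2}\big(NB^2\vartheta^{2s}\big).
\end{equation}
Only the products with $L'\sim M$ or $L\sim L'\ges M$ contribute.

Suppose first that $L'\sim M$. The high frequency factor is
$O_{2,2}(B\vartheta^{-\g})$ if it comes from $v$, and $O_{2,2}(B\vartheta^s)$
if it comes from $z$. We put the low frequency factor in $L^2_tL^\infty_x$.
For $v$ and $z$ respectively, Bernstein's inequality gives the bounds
\[
\sum_{L\les M}L^{\frac12}b_L\les NB\vartheta^{\frac12-\g},\qquad
\sum_{L\les M}L^{\frac12}B(L/N_*)^s\les NB\vartheta^{\frac12+s},
\]
where we used $N_*^{1/2}\le N$. At least one factor comes from $v$, and
$s<\g$. So these terms sum to $O_{1,2}(NB^2\vartheta^{1/2})$.

For $L\sim L'\ges M$, we use Bernstein's inequality from $L^1$ to $L^2$. These
terms contribute at most a constant times
\[
M^{\frac12}\sum_{L\ges N}B^2(1+L/N_*)^{s-\g}\les M^{\frac12}B^2\log N
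\les NB^2\vartheta^{\frac12}.
\]
Since $2s>\frac12$, these two bounds and the bound on $F$ in \eqref{zM} prove
\eqref{WM}.

Now $P_Mv=\int_0^t\D P_MW\,dt'$ and $NB=N^{-4\dl}N_*$. Hence
$P_Mv=O_{\infty,2}(N^{-4\dl}b_M)$ for $M\ge N_*$. This proves \eqref{gain} in
that range.

\step{Step 2: the commutator.}
We claim that
\begin{equation}\label{tauM}
\tau_M=O_{1,2}\big(N^\dl M^{\frac12}b_M^2\big),\qquad M\le N_* .
\end{equation}
With $\mathcal C(f,g)=S_M(fg)-S_Mf\,S_Mg$, we have
\[
\tau_M=\mathcal C(v,v)+2\mathcal C(z,v)+S_MF-(S_Mz)^2 .
\]
By \eqref{zM}, the last two terms are $O_{\infty,2}(M^{1/2}B^2)$, and
$B\le b_M$.

Let $f$ and $g$ be pieces of frequencies $L\le L'$. Then $\mathcal C(f,g)=0$
if $L'\le M/4$, and also if $L'>8\max(L,M)$. So we may assume
$L'\sim\max(L,M)$. If $f=O_{2,2}(X)$ and $g=O_{2,2}(X')$, then
\begin{equation}\label{comm}
\mathcal C(f,g)=O_{1,2}\big(M^{\frac12}\min(1,L/M)^{\frac32}XX'\big).
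\end{equation}
For $L\ge M$ this is Bernstein's inequality. For $L<M$, let $h_M$ be the
kernel of $S_M$ and write
\[
\mathcal C(f,g)(x)=\iint h_M(y)h_M(y')\big(f(x-y)-f(x-y')\big)g(x-y)\,dy\,dy'.
\]
The fundamental theorem of calculus gains a factor $M^{-1}$, while
$\dx f=O_{2,\infty}(L^{3/2}X)$. This proves \eqref{comm}.

Since $Lb_L$ is non-decreasing, $\mathcal C(v,v)$ is bounded by a constant
times
\[
M^{\frac12}\Big(b_M\sum_{L\le M}(L/M)^{\frac32}b_L+\sum_{L\ge M}b_L^2\Big)
\les M^{\frac12}b_M^2\log N .
\]
The same bound holds for the terms of $\mathcal C(z,v)$ in which $z$ has
frequency $\les N_*$. The remaining terms have $L\sim L'\ges N_*$, and
contribute
$M^{1/2}B^2\sum_{L\ges N_*}(L/N_*)^{s-\g}\les M^{1/2}B^2$. This proves
\eqref{tauM}.

\step{Step 3: frequencies below $N_*$.}
Let $2\le M\le N_*$, $f=P_MU$ and $a=S_MU+S_{M/2}U$. By \eqref{tau},
\[
P_MW=af+\tau_M-\tau_{M/2}.
\]
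We have $f=O_{2,2}(b_M)$. Also $|a|+|\dx a|=O_{2,\infty}(M^{3/2}b_M)$, because
$\sum_{L\le M}L^{3/2}b_L\les M^{3/2}b_M$. Since $\G$ gains $M^{-2}$,
\eqref{Ueq} and \eqref{tauM} yield
\[
\dt\dx f=af+g,\qquad
g=\tau_M-\tau_{M/2}-\G P_MW=O_{1,2}\big(N^\dl M^{\frac12}b_M^2\big).
\]
Let $\eta=\jb{x-j}^{-\ell}$, with $\ell=\ell(s)$ larger than the exponents in
the bounds for $g$ and $(|a|+|\dx a|)f$. Put $y(t)=\|\eta\,\dx f(t)\|_{L^2}$.
Integrating by parts and using $\|\eta f\|_{L^2}\les M^{-1}y$, we find
\begin{align*}
\frac12\frac{d}{dt}y^2
&=-\frac12\int\dx(\eta^2a)f^2\,dx+\int\eta^2g\,\dx f\,dx\\
&\les y\,\Big(M^{-1}\big\|\eta(|a|+|\dx a|)f\big\|_{L^2}
+\|\eta g\|_{L^2}\Big).
\end{align*}
The time integral of the last bracket is $O(N^\dl M^{1/2}b_M^2)$, and
$y(0)\les MN^{-\dl}b_M$ by \eqref{zM}. Since $P_Mv=f-P_Mz$, we conclude that
\begin{equation}\label{mid}
P_Mv=O_{\infty,2}\big(N^{-\dl}b_M+N^\dl M^{-\frac12}b_M^2\big).
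\end{equation}
This also holds for $M=1$, by \eqref{veq} and
$P_1W=(S_1U)^2+\tau_1=O_{1,2}(N^\dl b_1^2)$.

The factor $N^\dl M^{-1/2}b_M$ equals $N^{-3\dl}(N/M)^{3/2}$ for $M\le N$, and
it is at most $N^{-3\dl}$ for $N\le M\le N_*$. Thus \eqref{mid} completes the
proof of \eqref{gain}.

\step{Step 4: improved time integrability.}
When $M\ge N/4$, every product estimated in Steps 1 and 2 has $L'\ges N$. By
\eqref{gain} and \eqref{zM}, the factor of frequency $L'$ can now be placed in
$L^\infty_t$ instead of $L^2_t$, with the same bound. So for $M\ge N/4$, the
estimates \eqref{WM} and \eqref{tauM} hold with $O_{2,2}$ in place of
$O_{1,2}$.

Let $N/4\le M\le8N$, and note that $8N\le N_*$. Then $\tau_M$ is
$O_{2,2}(N^{\dl+\frac12}B^2)=O_{2,2}(N^{1+\be-3\dl})$. The other two functions
in \eqref{errs} are bounded by a constant times
\[
\sum_{L>M}L^{-1}NB^2(1+L/N_*)^{2s}\les B^2\le N^{1+\be-\dl}.\qedhere
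\]
\end{proof}

\subsection{Modified energy estimate}

Let $M_j$ be the dyadic number in $[N_j,2N_j)$. Our substitute for the
smoothed solution in the $I$-method is
\[
w=\sum_{j\in\Z}\chi_jw_j,\qquad w_j=S_{M_j}U .
\]
Since the $M_j$ are bounded, $w$ and its spatial derivatives are $C^1$ in time
with values in $L^\infty(\R)$.

\begin{lemma}\label{L:approx}
We have $\dt w=\D(w^2)+\ep$, where, for every $j$,
\[
\|w(0)\|_{H^1(I_j)}+\|\ep\|_{L^2([0,1];H^1(I_j))}\les N_j^{1+\be-\dl}.
\]
\end{lemma}

\begin{proof}
Only $\chi_j$ and $\chi_{j+1}$ are non-zero on $I_j$, and both $M_j$ and
$M_{j+1}$ lie in $[N_j/4,8N_j]$ by \eqref{temp}. The bound on $w(0)$ follows
from \eqref{zM}.

By \eqref{Ueq}, \eqref{tau} and $\sum\chi_i'=0$,
\begin{equation}\label{weq}
\dt w=-\dx\Pi+\ep_1,\qquad\dt\dx w=w^2-\Pi+\ep_2,
\end{equation}
where, with $\Pi_i=(1-S_{M_i})\Pi$,
\[
\ep_1=\sum_i\chi_i\dx\Pi_i,\qquad
\ep_2=\sum_i\big(\chi_i\tau_{M_i}+\chi_i\Pi_i+\chi_i'\dx\Pi_i\big)
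+\Big(\sum_i\chi_iw_i^2-w^2\Big).
\]
On $I_j$ the last bracket equals $\chi_j\chi_{j+1}(w_{j+1}-w_j)^2$. The
difference $w_{j+1}-w_j$ is a sum of boundedly many terms $\pm P_MU$ with
$M\sim N_j$. By \eqref{gain}, \eqref{zM} and Bernstein's inequality, its
square is $O_{\infty,2}(N_j^{1/2+2\be})=O_{\infty,2}(N_j^{1+\be-4\dl})$.
Together with \eqref{errs}, this gives
\[
\|\ep_1\|_{L^2([0,1]\times I_j)}+\|\ep_2\|_{L^2([0,1]\times I_j)}
\les N_j^{1+\be-\dl}.
\]
Eliminating $\Pi$ from \eqref{weq}, we obtain
$(1-\dx^2)\dt w=-\dx(w^2)+\ep_1-\dx\ep_2$. Hence $\ep=\G\ep_1+\D\ep_2$ and
$\dx\ep=-\D\ep_1+(1-\G)\ep_2$. The kernels of $\G$ and $\D$ are
$O(e^{-|x|})$, so the claim follows from \eqref{temp}.
\end{proof}

Let $R=1+\|w\|_{L^\infty([0,1]\times\R)}$, which is finite. For $x_0\in\R$,
define
\[
\phi(x)=\Big(1+\frac{|x-x_0|}R\Big)^{-2},\qquad
E(t)=\int\phi\,\big(w^2+(\dx w)^2\big)\,dx .
\]
The weight satisfies
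\begin{equation}\label{phi}
|\phi'|\le2R^{-1}\phi,\qquad\phi(x)\le(1+|x-y|)^2\phi(y),\qquad
\sum_j\phi(j)\les R .
\end{equation}

\begin{lemma}\label{L:energy}
Uniformly in $x_0$, we have
$\displaystyle\sup_{0\le t\le1}E(t)\les\sum_j\phi(j)N_j^{2(1+\be-\dl)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:approx} and $\dx\D=1-\G$,
\[
\frac12E'=\int\phi'\,\Big(w\,\G(w^2)-\frac13w^3\Big)dx
+\int\phi\,(w\ep+\dx w\,\dx\ep)\,dx .
\]
From \eqref{phi} we get $|\phi'w|\le2\phi$ and $\G\phi\les\phi$. So the first
integral is $O(E)$, and
$E'\les E+\int\phi\,(\ep^2+(\dx\ep)^2)\,dx$. Gronwall's inequality and
Lemma~\ref{L:approx} finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:apriori}}

Let
\[
Y_j^2=\int_0^1\!\!\int\jb{x-j}^{-4}\big(w^2+(\dx w)^2\big)\,dx\,dt .
\]
We claim that, for all $j$ and $M$,
\begin{equation}\label{key}
\|P_Mv\|_{L^2([0,1]\times I_j)}\le
C_1\big(M^{-1}Y_j+N_j^{-\dl}b(M,N_j)\big).
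\end{equation}
For $M\ge N_j^{1-4\dl/3}$ this follows from \eqref{gain}. For smaller $M$,
write $v=w+(v-w)$. By \eqref{young}, the contribution of $w$ is
$O(M^{-1}Y_j)$. Next,
\[
v-w=\sum_i\chi_i\big((1-S_{M_i})v-S_{M_i}z\big).
\]
By \eqref{vM} and \eqref{zM}, its norm in $L^2([0,1]\times I_i)$ is
$O(N_i^\be\log N_i)$ for every $i$. Then \eqref{temp} and \eqref{young} bound
the contribution of $v-w$ by $CN_j^{\be+\dl/3}$. As
$b(M,N_j)\ge N_j^{\be+4\dl/3}$ in this range, \eqref{key} follows.

Let $\underline N\le n\le N_j$. By \eqref{bscale} and \eqref{bbounds}, the
right side of \eqref{key} is at most
\[
C_1n^{-1-\be}\big(Y_j+N_j^{1+\be-\dl}\big)\,b(M,n).
\]
So \eqref{H} holds for such an $n$ as soon as
$n^{1+\be}\ge C_1(Y_j+N_j^{1+\be-\dl})$. Since $n_j$ is minimal and
$n_j\le N_j$, it follows that
\begin{equation}\label{nj}
n_j^{1+\be}\le\underline N^{1+\be}+C_1\big(Y_j+N_j^{1+\be-\dl}\big).
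\end{equation}

Consider the finite quantity $\Sigma=\sum_j\phi(j)N_j^{2+2\be}$. By \eqref{Nj}
and \eqref{phi},
\[
\Sigma\le\sum_{i,j}\frac{\phi(i)\,n_i^{2+2\be}}{(1+|i-j|)^{2+4\be}}
\les\sum_i\phi(i)n_i^{2+2\be},
\qquad
\sum_j\phi(j)Y_j^2\les\int_0^1E\,dt .
\]
Lemma~\ref{L:energy} gives $\sup_tE\les\underline N^{-2\dl}\Sigma$. Squaring
\eqref{nj} and summing, we arrive at
\[
\Sigma\les R\,\underline N^{2+2\be}+\underline N^{-2\dl}\Sigma .
\]
We now fix $C_0$ so large that the last term can be absorbed. Then, uniformly
in $x_0$,
\begin{equation}\label{final}
\Sigma+\sup_{0\le t\le1}E(t)\les R\,\underline N^{2+2\be}.
\end{equation}
Sobolev's inequality gives $w(t,x_0)^2\les E(t)$. Taking the supremum over $t$
and $x_0$, we find $R^2\les R\,\underline N^{2+2\be}$, that is,
$R\les\underline N^{2+2\be}$. Choosing $x_0=j$ in \eqref{final} now shows that
$N_j\les\underline N^2$ for every $j$.

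Finally, \eqref{gain} and \eqref{bbounds} give
\[
\sup_{0\le t\le1}\|P_Mv(t)\|_{L^2(I_j)}\les N_j^3M^{-\g}
\les\underline N^6M^{-\g}.
\]
Since $\g>\frac13$, the proposition follows from \eqref{LP}, with
$A_0=6/\dl$. \qed

\section{Global theory on $\R$}\label{S:global}

\subsection{Proof of Theorem \ref{T:det}}

For real $\ld\ne0$, equation \eqref{veq} is invariant under
\begin{equation}\label{scaling}
\big(v(t),z,F\big)\longmapsto\big(\ld v(\ld t),\ld z,\ld^2F\big).
\end{equation}
Hence Proposition~\ref{P:apriori} rules out blow-up in either time direction
for data satisfying \eqref{K}, and it gives
\begin{equation}\label{ul}
\sup_{|t|\le T}\|v(t)\|_{H^{1/3}_0}\les(KT)^{A_0},\qquad T\ge1 .
\end{equation}
To allow growth in $x$ we need a stability estimate. Let
\[
\|f\|_{X^r}=\sum_je^{-|j|/2}|f|_{r,j}.
\]

\begin{lemma}\label{L:stab}
Let $v,\tilde v\in C([-T,T];H^{1/3}_{1/2})$ solve \eqref{veq} with data
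$(z,F)$ and $(\tilde z,\tilde F)$ in $H^{-s}_{1/2}\times H^{-2s}_{1/2}$.
Suppose that $\KK,\Ld\ge1$ satisfy
\[
|v(t)|_{\frac13,j}+|\tilde v(t)|_{\frac13,j}+|z|_{-s,j}
\le\KK(\Ld+|j|)^{\frac12},\qquad j\in\Z,\ |t|\le T .
\]
Then, with $f=2(z-\tilde z)\tilde v+F-\tilde F$,
\[
\sup_{|t|\le T}\|v-\tilde v\|_{X^{1/3}}\le CTe^{C\KK T\sqrt\Ld}
\Big(\KK^2e^{-\Ld/4}+\sup_{|t|\le T}\|f\|_{X^{-2s}}\Big).
\]
\end{lemma}

\begin{proof}
The difference $d=v-\tilde v$ solves $\dt d=\D((v+\tilde v+2z)d+f)$, with
$d(0)=0$. By \eqref{loc}, $\D$ maps $X^{-2s}$ to $X^{1/3}$, and
\[
\|(v+\tilde v+2z)d\|_{X^{-2s}}\les\KK\sqrt\Ld\,\|d\|_{X^{1/3}}
+\KK^2\sum_{|j|>\Ld}|j|e^{-|j|/2}.
\]
The last sum is $O(e^{-\Ld/4})$. Now apply Gronwall's inequality.
\end{proof}

Set $A=3A_0$. Let $\kappa$, $(z,F)$ and $K$ be as in Theorem~\ref{T:det}, and
fix $T\ge1$.

\step{Existence.}
For dyadic $\Ld$, let $v^\Ld$ be the global solution with data
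$(z^\Ld,F^\Ld)=\sum_{|j|\le\Ld}\chi_j\cdot(z,F)$. These data satisfy \eqref{K}
with $CK\Ld^\kappa$ in place of $K$. By \eqref{ul},
\begin{equation}\label{vL}
\sup_{|t|\le T}\|v^\Ld(t)\|_{H^{1/3}_0}\les(KT)^{A_0}\Ld^{A_0\kappa}.
\end{equation}
As $A_0\kappa<\frac12$, Lemma~\ref{L:stab} applies to $v^\Ld$ and $v^{2\Ld}$
with $\KK=C(KT)^{A_0}$. The source $f$ is supported in $\{|x|\ge\Ld\}$, and
$|f|_{-2s,j}\les\KK^2\Ld$. Hence $\|f\|_{X^{-2s}}\les\KK^2e^{-\Ld/4}$, and
\[
\sup_{|t|\le T}\|v^{2\Ld}-v^\Ld\|_{X^{1/3}}\le e^{-\Ld/8}
\qquad\text{for }\Ld\ge\Ld_0:=C(\KK T)^2 .
\]
Thus $|v^{2\Ld}(t)-v^\Ld(t)|_{1/3,j}\le e^{-\Ld/16}$ when
$\Ld\ge\Ld_0+8|j|$. We use \eqref{vL} up to the first such $\Ld$, and sum the
differences beyond it. This gives, for all $\Ld$, $j$ and $|t|\le T$,
\[
|v^\Ld(t)|_{\frac13,j}\les\KK(\Ld_0+|j|)^{A_0\kappa}
\les(KT)^{2A_0+1}\jb j^{A_0\kappa}.
\]
By this bound and the local convergence, $v^\Ld$ converges in
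$C([-T,T];H^{1/3}_{1/2})$ for every $T$, and the limit $v$ satisfies
\eqref{poly}. Also $(z^\Ld,F^\Ld)\to(z,F)$ in
$H^{-s}_{1/2}\times H^{-2s}_{1/2}$. So $v$ solves \eqref{veq}, by \eqref{bil}.

\step{Uniqueness and continuity.}
Two solutions in $C([-T,T];H^{1/3}_{1/2})$ with the same data satisfy the
hypothesis of Lemma~\ref{L:stab} with a single $\KK$ for all $\Ld$, and $f=0$.
Letting $\Ld\to\infty$ shows that they coincide.

Suppose that $(z_k,F_k)\to(z,F)$ in $H^{-s}_\kappa\times H^{-2s}_\kappa$. By
\eqref{poly}, the lemma applies to the corresponding solutions $v_k$ and $v$
with $\KK$ independent of $k$ and $\Ld$. Let $k\to\infty$ and then
$\Ld\to\infty$. We get $v_k\to v$ in $C([-T,T];X^{1/3})$. Since
$A\kappa<\frac12$, \eqref{poly} upgrades this to convergence in
$C([-T,T];H^{1/3}_{1/2})$. \qed

\subsection{Proof of Theorem \ref{T:main}}\label{SS:random}

Take $s=\frac3{10}$, $A=A(\frac3{10})$ and $0<\kappa<\frac1{2A}$. Define
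$(z_k,F_k)$ from $(u_{0,k},Q_k)$ by \eqref{zF}. For any $\mu$, \eqref{sizes}
and Theorem~\ref{T:det} provide a global solution $v_k$, and we set
$u_k=u_{0,k}+2v_k$. By stationarity $\E[u_{0,k}^2]$ is constant in $x$, so
$u_k$ solves \eqref{BBM}.

The solution $u_k$ is smooth. Indeed, by \eqref{Lm}, $z_k$ and $F_k$ are
smooth with polynomially bounded derivatives. Since $H^{1/3}\subset L^4$,
\eqref{veq} and \eqref{loc} show that $v_k$ is locally in $H^1$ with
polynomial growth. Each further use of the equation gains one derivative.

Now assume $[\mu]<\infty$, as we may by Lemma~\ref{L:wiener}. Part (i) is
contained in Proposition~\ref{P:stoch}. That proposition also gives
$(z_k,F_k)\to(z,F)$ almost surely in $H^{-s}_\kappa\times H^{-2s}_\kappa$, and
$u_{0,k}\to u_0$ in $H^{-r}_\kappa$ for $r>\frac14$. So part (ii) follows from
Theorem~\ref{T:det}.

For (iii), let $r<\frac12$ and choose $s'\in(\frac14,\frac13)$ with
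$1-2s'\ge r$. We insert \eqref{poly} into \eqref{veq} and use \eqref{bil} with
$s'$ in place of $s$:
\[
\|v(t)\|_{H^r_{2A\kappa}}\les|t|\Big((K\jb t)^{2A}
+\|z\|_{H^{-s'}_\kappa}^2+\|F\|_{H^{-2s'}_\kappa}\Big).
\]
The random quantities on the right have finite moments of all orders, and
$\kappa$ is arbitrarily small. This proves (iii) with $A_1=2A+1$. \qed

\section{Sharpness}\label{S:sharp}

\subsection{Proof of Theorem \ref{T:sharp}}

We keep the notation of Subsection~\ref{SS:random}. By Lemma~\ref{L:wiener},
$[\mu]=\infty$. Hence $\ld_k:=[\mu_k]^{1/2}\to\infty$ by Fatou's lemma.

Choose $x_1\in\R$ and $0<a\le1$ with $\Gamma\in L^2(x_1-3a,x_1+3a)$, and let
$\theta$ be as in Lemma~\ref{L:wiener}. Define $\Psi,\psi\in C_c^\infty(\R)$
by
\[
\Psi'=\theta-\theta(\cdot-x_1),\qquad\psi=(1-\dx^2)\Psi .
\]
Then $\jb{\D f,\psi}=\jb{f,\Psi'}$. The even functions $\Gamma_k$ are bounded
in $L^2(x_1-2a,x_1+2a)$. By \eqref{wick}, the covariance of $\jb{Q_k,\theta}$
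and $\jb{Q_k,\theta(\cdot-x_1)}$ is therefore bounded. So \eqref{var} gives
$\|\jb{Q_k,\Psi'}\|_{L^2(\Omega)}\ges\ld_k^2$ for large $k$, and \eqref{CW}
yields
\begin{equation}\label{anti}
\prob\big(|\jb{Q_k,\Psi'}|\le\ld_k^{7/4}\big)\les\ld_k^{-1/8}
\longrightarrow0 .
\end{equation}

By \eqref{scaling}, $\tilde v_k(t)=\ld_k^{-1}v_k(t/\ld_k)$ solves \eqref{veq}
with data $(\tilde z_k,\tilde F_k)=(\ld_k^{-1}z_k,\ld_k^{-2}F_k)$. Let $K_k$
be the size of these data, as in \eqref{poly}. By \eqref{sizes}, the sequence
$K_k$ is tight. For $|t|\le1$, \eqref{poly} and two applications of
\eqref{bil} give
\[
\|\tilde v_k(t)\|_{H^{1/3}_1}\les K_k^{2A}|t|,\qquad
\|\tilde v_k(t)-t\D\tilde F_k\|_{H^{1/3}_{3/2}}\les K_k^{3A}t^2 .
\]
Take $t=\ld_k^{-1/2}$ and undo the scaling. With $t_k=\ld_k^{-3/2}$, we obtain
\[
\jb{u_k(t_k),\psi}=\tfrac12t_k\jb{Q_k,\Psi'}
+\jb{u_{0,k},\psi+t_k\Psi'}+O(K_k^{3A}).
\]
The second term has bounded variance, and the third is tight. By \eqref{anti},
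the first exceeds $\frac12\ld_k^{1/4}$ in modulus with probability tending to
one. \qed

\subsection{Norm inflation for $s>\frac13$}

\begin{proposition}\label{P:infl}
Let $s>\frac13$. There are real trigonometric polynomials $z_n,F_n$, with
$F_n-z_n^2$ constant, and times $t_n\to0$ with the following property. We have
$(z_n,F_n)\to0$ in $H^{-s}(\T)\times H^{-2s}(\T)$, while the solutions of
\eqref{veq} satisfy $|\int_\T v_n(t_n,x)\cos x\,dx|\to\infty$.
\end{proposition}

\begin{proof}
Fix $0<\nu<\min(1,s-\frac13)$ and put $a=n^{1/3+\nu}$. Let
$z_n=a(\cos nx+\cos(2n+1)x)$ and
\[
F_n=z_n^2-a^2=a^2\big(\tfrac12\cos2nx+\tfrac12\cos(4n+2)x
+\cos(n+1)x+\cos(3n+1)x\big).
\]
All frequencies are comparable to $n$, so $(z_n,F_n)\to0$ as claimed. These
data satisfy \eqref{K} with the exponent $\frac13-\frac\nu{20}$ in place of
$s$, and with $K\sim n^{21\nu/20}$. Let $t_n=n^{-5\nu/4}$, so that
$Kt_n\to0$.

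For $0\le t\le t_n$, \eqref{short} and \eqref{bil} give
$v_n(t)=t\D F_n+O(K^3t^2)$ in $H^{1/3}(\T)$. Inserting this into \eqref{veq},
we get
\[
v_n(t)=t\D F_n+t^2\D(z_n\D F_n)+O(K^4t^3).
\]
The first term has no component of frequency one. Since
$\D\cos mx=\frac m{1+m^2}\sin mx$, for large $n$ the component of frequency
one of $z_n\D F_n$ is
\[
a^3\Big(\frac12\,\frac{n+1}{1+(n+1)^2}-\frac14\,\frac{2n}{1+4n^2}\Big)\sin x
=\Big(\frac38+o(1)\Big)n^{3\nu}\sin x .
\]
Finally, $\D\sin x=-\frac12\cos x$, and $t_n^2n^{3\nu}=n^{\nu/2}$ dominates
$K^4t_n^3\sim n^{9\nu/20}$.
\end{proof}

\appendix

\section{Non-Gaussian data on the torus}\label{APP}

\begin{theorem}
Let $X_0$ be a real random variable. Let $(X_n)_{n\ge1}$ be independent
centred complex random variables whose variances $\sigma_n^2=\E|X_n|^2$
satisfy $\sum\sigma_n^4<\infty$. Put $X_{-n}=\overline{X_n}$ and
$u_0=\sum X_ne^{inx}$, and let $u_0^N$ be the sum over $|n|\le N$. Then,
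almost surely, the following hold for every $s>\frac14$.
\begin{itemize}
\item[(i)] $Q^N=(u_0^N)^2-\sum_{|n|\le N}|X_n|^2$ converges in $H^{-2s}(\T)$
to a limit $Q$.
\item[(ii)] With this $Q$, \eqref{BBM} has a unique solution
$u\in u_0+C(\R;H^{1/3}(\T))$. The norm $\|u(t)-u_0\|_{H^{1/3}(\T)}$ grows at
most polynomially.
\item[(iii)] The solutions with data $u_0^N$ converge to $u$ in
$C([-T,T];H^{-s}(\T))$ for every $T$.
\end{itemize}
\end{theorem}

\begin{proof}
By Cauchy--Schwarz, $\sum\sigma_n^2\jb n^{-2s}<\infty$. Hence
$\sum|X_n|^2\jb n^{-2s}<\infty$ almost surely, and $u_0^N\to u_0$ in
$H^{-s}(\T)$. Write
\[
Q^N=2X_0(u_0^N-X_0)+\sum_{0<|n|\le N}X_n^2e^{2inx}
+\sum_{\substack{0<|n|,|m|\le N\\|n|\ne|m|}}X_nX_me^{i(n+m)x}.
\]
The first term converges, and the second converges absolutely in
$H^{-2s}(\T)$. The third is a martingale in $N$. In it, products with
different sets $\{|n|,|m|\}$ are orthogonal in $L^2(\Omega)$. This set and the
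value of $n+m$ determine $(n,m)$ up to order. Thus each Fourier coefficient
has variance $O(\sum\sigma_n^4)$. Since $4s>1$, the martingale is bounded in
$L^2(\Omega;H^{-2s}(\T))$, so it converges almost surely. This proves (i).
Parts (ii) and (iii) follow from Theorem~\ref{T:det} with $\kappa=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM}
T.\,B.~Benjamin, J.\,L.~Bona, J.\,J.~Mahony,
{\it Model equations for long waves in nonlinear dispersive systems},
Philos. Trans. Roy. Soc. London Ser. A 272 (1972), 47--78.

\bibitem{BD}
J.\,L.~Bona, M.~Dai,
{\it Norm-inflation results for the BBM equation},
J. Math. Anal. Appl. 446 (2017), 879--885.

\bibitem{BT}
J.\,L.~Bona, N.~Tzvetkov,
{\it Sharp well-posedness results for the BBM equation},
Discrete Contin. Dyn. Syst. 23 (2009), 1241--1252.

\bibitem{CdS}
F.~Cacciafesta, A.-S.~de Suzzoni,
{\it Invariance of Gibbs measures under the flows of Hamiltonian equations on
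the real line}, arXiv:1512.02069.

\bibitem{CW}
A.~Carbery, J.~Wright,
{\it Distributional and $L^q$ norm inequalities for polynomials over convex
bodies in $\R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
{\it Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$},
J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{CET}
P.~Constantin, W.~E, E.\,S.~Titi,
{\it Onsager's conjecture on the energy conservation for solutions of Euler's
equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{F1}
J.~Forlano,
{\it Almost sure global well posedness for the BBM equation with infinite
$L^2$ initial data}, Discrete Contin. Dyn. Syst. 40 (2020), 267--318;
arXiv:1901.03854.

\bibitem{F2}
J.~Forlano,
{\it Almost sure global well-posedness for the Benjamin-Bona-Mahony equation},
arXiv:2609.36403.

\bibitem{Gal}
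Th.~Gallay,
{\it Infinite energy solutions of the two-dimensional Navier--Stokes
equations}, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 979--1027.

\bibitem{Jan}
S.~Janson, {\it Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem{KMV}
R.~Killip, J.~Murphy, M.~Vi\c san,
{\it Invariance of white noise for KdV on the line},
Invent. Math. 222 (2020), 203--282.

\bibitem{LLL}
O.\,E.~Lanford, J.\,L.~Lebowitz, E.\,H.~Lieb,
{\it Time evolution of infinite anharmonic systems},
J. Statist. Phys. 16 (1977), 453--461.

\bibitem{LLOT}
G.~Li, J.~Li, T.~Oh, N.~Tzvetkov,
{\it Probabilistic well-posedness of dispersive PDEs beyond variance blowup I:
Benjamin-Bona-Mahony equation}, arXiv:2509.02344.

\bibitem{OT}
T.~Oh, N.~Tzvetkov, {\it On probabilistic ill-posedness}, arXiv:2607.07628.

\bibitem{Pan}
M.~Panthee,
{\it On the ill-posedness result for the BBM equation},
Discrete Contin. Dyn. Syst. 30 (2011), 253--259.

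\bibitem{Rou}
D.~Roum\'egoux,
{\it A symplectic non-squeezing theorem for BBM equation},
Dyn. Partial Differ. Equ. 7 (2010), 289--305.

\bibitem{Tao}
T.~Tao,
{\it Global regularity of wave maps I. Small critical Sobolev norm in high
dimension}, Internat. Math. Res. Notices 2001, no. 6, 299--328.

\bibitem{Zel}
S.~Zelik,
{\it Infinite energy solutions for damped Navier--Stokes equations in $\R^2$},
J. Math. Fluid Mech. 15 (2013), 717--745.

\end{thebibliography}
\end{document}
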